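\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PoA}{\operatorname{PoA}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\why}[1]{\text{\emph{(#1)}}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{mainrestated}{Theorem \ref{thm:main}}

\title{How Bad Must Forming Your Own Opinion Be?\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
People in a social network balance their own beliefs against disagreement with their peers, and the equilibrium they reach can cost more than the social optimum. Banihashem, Hajiaghayi, JafariRaviz, Mittal, and Montaseri (2025) proved that no choice of penalty removes this loss: every nonconstant, nonnegative, differentiable, convex penalty has worst-case price of anarchy at least $\frac{2}{e\ln 2}$. Their proof bounds all local smoothness certificates for the penalty and then shows that such certificates are tight. We give a direct, self-contained proof of about a page. It uses one explicit two-person game, whose equilibrium condition is the definition of convexity, and one maximization over an interval. The weights of the game are the same for every penalty, and differentiability is not needed. The same game, together with H\"older's inequality, also gives the exact price of anarchy for powers of norms.
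\end{abstract}

\section{Introduction}

The opinion a person voices is usually a compromise between what that person believes and what others say. A disagreement is unpleasant for both parties, but each takes only their own discomfort into account. The \emph{price of anarchy} (PoA) measures the resulting loss by comparing the total cost at equilibrium with the least possible total cost. We first recall the models in which this ratio has been studied.

\paragraph{The FJ model.}
Building on DeGroot \cite{degroot}, Friedkin and Johnsen \cite{fj} let each person repeatedly average a fixed internal opinion $s_i$ with the opinions of their neighbors. Bindel, Kleinberg, and Oren \cite{bko} studied this process as a game with costs
\[
c_i(z)=r_i(z_i-s_i)^2+\sum_{j\ne i}w_{ij}(z_i-z_j)^2 .
\]
They proved a bound of $\frac98$ on the PoA of undirected networks, which a path of three persons attains.

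\paragraph{The scalar general-cost model.}
Bhawalkar, Gollapudi, and Munagala \cite{bgm} replaced the squares by even convex functions. They obtained upper bounds from the local smoothness framework of Roughgarden and Schoppmann \cite{rs} and matched them with three-person games. In particular, they found the exact bound for $|x|^\alpha$.

\paragraph{The multidimensional models.}
Parsegov, Proskurnikov, Tempo, and Friedkin \cite{pptf} considered vectors of opinions on interdependent topics. Banihashem et al.\ \cite{source} introduced a heterogeneous model that has both vector opinions and general penalties, and carried the tight bounds over to it. They also discovered a lower bound of $\frac{2}{e\ln2}\approx1.0615$ that holds for every nonconstant, nonnegative, differentiable, convex penalty. That theorem, which was new even in one dimension, is our main subject. Their proof is the only earlier one we know of.

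\section{Our Contributions}

We give short proofs of the three headline theorems of \cite{source}, keeping their numbering. The main contribution is the proof of the universal lower bound, Theorem~\ref{thm:main}. None of our proofs relies on a result from \cite{source} or \cite{bgm}.

\subsection{The Model}

We use the multidimensional heterogeneous model of \cite{source}. In an \emph{opinion formation game}, each of finitely many persons chooses an opinion $z_i\in\R^{m_i}$ and pays
\[
c_i(z)=g_i(R_iz_i-s_i)+\sum_{j\ne i}f_{ij}(A_{ij}z_i+B_{ij}z_j),
\]
where $R_i,A_{ij},B_{ij}$ are matrices and $s_i$ is a vector. The game is \emph{symmetric} if $f_{ij}=f_{ji}$ and $A_{ij}=B_{ji}$ for all $i\neq j$, so that the two ends of an edge pay the same amount for it. The social cost is $SC=\sum_i c_i$. A \emph{Nash equilibrium} is a profile at which nobody can lower their own cost by moving alone. The PoA of the game is the supremum of $SC(x)/\inf_y SC(y)$ over Nash equilibria $x$, with $0/0$ read as $1$.

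\begin{definition}[Worst-Case Price of Anarchy]\label{def:poa}
For $h:\R^m\to\R$, let $\PoA(h)$ be the supremum of the PoA over symmetric games in which every $f_{ij}$ and every $g_i$ is a nonnegative multiple of $h$.
\end{definition}

\subsection{Upper Bounds and Specific Functions}

Following \cite{source}, call a differentiable function $h$ \emph{$(\lambda,\kappa,\mu)$-suitable} if
\[
\nabla h(a)^T(b-a)\le\mu\bigl(\lambda h(b)-\kappa h(a)\bigr)\qquad\text{for all }a,b.
\]

\begin{theorem}\label{thm:upper}
Let $\lambda,\kappa>0$. Suppose that the cost functions of a symmetric game are nonnegative and differentiable, that each $g_i$ is $(\lambda,\kappa,1)$-suitable, and that each $f_{ij}$ is $(\lambda,\kappa,2)$-suitable. Then its PoA is at most $\lambda/\kappa$.
\end{theorem}

\begin{theorem}\label{thm:norm}
Let $\alpha>1$, and let $\norm{\cdot}$ be a norm on $\R^m$ that is differentiable away from the origin. Then
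\[
\PoA(\norm{\cdot}^\alpha)=\zeta(\alpha):=\frac{(\alpha-1)^{\alpha-1}}{\alpha^\alpha}\cdot
\frac{\bigl(2^{\alpha/(\alpha-1)}-1\bigr)^\alpha}{2^{\alpha/(\alpha-1)}-2}.
\]
\end{theorem}

Our proof of Theorem~\ref{thm:upper} only condenses the local smoothness argument of \cite{rs,bgm,source}. Theorem~\ref{thm:norm} is obtained in \cite{source} by transferring the scalar result of \cite{bgm}. We prove it from scratch, including the value of $\zeta(\alpha)$.

\subsection{The Universal Lower Bound}

\begin{theorem}[Main Theorem]\label{thm:main}
If $h:\R^m\to\R$ is nonconstant, nonnegative, and convex, then $\PoA(h)\ge\frac{2}{e\ln2}$. Games with two persons and scalar opinions suffice.
\end{theorem}

This is Theorem~3 of \cite{source} without its differentiability hypothesis.\footnote{That theorem is first stated for ``nonzero'' $h$, and is restated and proved for ``nonconstant'' $h$. The latter is the correct hypothesis, since a positive constant has PoA $1$.}

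The original proof uses nine lemmas (Section~3 and Appendices~A.2 and~A.4 of \cite{source}). It differentiates the inverse of $\ln h$ and applies two integral estimates to show that any $\lambda,\kappa$ suitable for $h$ are suitable for $e^x$. It then minimizes $\lambda/\kappa$ for $e^x$. To turn this into a game, it follows \cite{bgm}: it passes to finite systems of suitability constraints, extracts two tight constraints of opposite signs, and solves for a three-person instance.

We start from the game instead. The idea is to evaluate all penalties \emph{at the same point} at equilibrium. Convexity alone then certifies the equilibrium, and the weights can be fixed without knowing anything about $h$. The resulting bound involves just three values of $h$ (Lemma~\ref{lem:game}). It remains to find a place where $h$, after rescaling, lies almost below the exponential, and a single maximization does this (Lemma~\ref{lem:peak}). Suitability, its tightness, and the integral estimates all drop out.

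Several ingredients come from earlier work. The constant and the idea of comparing $h$ with the exponential are due to \cite{source}. Small tight examples go back to \cite{bko}, and examples with rescaled arguments appear in \cite{bgm,source}. In Lemma~\ref{lem:peak} we multiply a function by a weight that vanishes at the boundary and rescale around the maximum. This device is borrowed from the rescaling lemmas of Lohwater and Pommerenke \cite{lp} and Zalcman \cite{zalcman}, and the points it produces resemble P\'olya peaks \cite{ds}.

\subsection{Paper Organization}

Section~\ref{sec:lower} contains the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. Section~\ref{sec:specific} checks that $\frac{2}{e\ln 2}$ is best possible and proves Theorem~\ref{thm:norm}. Like the game in \cite{source}, ours uses the matrices of the model to rescale the arguments of $h$. Appendix~\ref{app:unscaled} shows that no proof can avoid this.

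\section{The Constant Lower Bound}\label{sec:lower}

We first present the game and evaluate it for $e^x$, which fixes all the constants. We then use the same constants for general functions.

\subsection{A Two-Person Game and the Exponential Function}

\begin{lemma}\label{lem:game}
Let $h:\R^m\to\R$ be nonnegative and convex, let $v\in\R^m$, and put $f(t)=h(tv)$. Let $p,q>0$ satisfy $p+q=1$. Then for all $a,u\in\R$ with $f(a)>0$,
\[
\PoA(h)\ \ge\ \frac{f(a)}{p\,f(a+qu)+q\,f(a-2pu)}.
\]
\end{lemma}

\begin{proof}
The denominator is positive by convexity, since $a$ lies between $a+qu$ and $a-2pu$. Give two persons opinions $z_1,z_2\in\R$ and costs
\[
c_1=p\,f\Bigl(\frac ap-\frac qp z_1\Bigr)+q\,f(z_1-z_2),\qquad
c_2=p\,f\Bigl(a+\frac qp z_2\Bigr)+q\,f(z_1-z_2).
\]
This is a game as in Definition~\ref{def:poa}, with $g_1=g_2=ph$, $f_{12}=f_{21}=qh$, $A_{12}=B_{21}=v$, and $B_{12}=A_{21}=-v$. Writing $z_1=a-pu_1$ and $z_2=pu_2$, we get
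\[
c_i=p\,f(a+qu_i)+q\,f(a-pu_1-pu_2)\qquad(i=1,2).
\]
At $u_1=u_2=0$ each person pays $f(a)$. A person who moves alone pays $p\,f(a+qu_i)+q\,f(a-pu_i)$, which is at least $f(a)$ by convexity. So this profile is a Nash equilibrium. At $u_1=u_2=u$ each person pays $p\,f(a+qu)+q\,f(a-2pu)$, and the bound follows.
\end{proof}

For the rest of this section, fix
\[
p=2\ln2-1,\qquad q=2-2\ln2 .
\]
These are positive and sum to $1$. Since $e^{q/2}=e/2$ and $e^{-p}=e/4$,
\begin{equation}\label{eq:constant}
p\,e^{q/2}+q\,e^{-p}=\frac e4\,(2p+q)=\frac{e\ln2}{2}.
\end{equation}
Thus Lemma~\ref{lem:game} with $v=1$, $a=0$, and $u=\frac12$ proves Theorem~\ref{thm:main} for $h(x)=e^x$.

\subsection{General Functions}

This calculation needs only upper bounds on $f$ at two points near $a$, relative to $f(a)$. The next lemma supplies such bounds in general.

\begin{lemma}\label{lem:peak}
Let $f:\R\to\R$ be nonnegative and convex, with $f(1)>f(0)$. There are real sequences $(a_n)$ and $(d_n)$ with $f(a_n)>0$ such that
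\[
\limsup_{n\to\infty}\frac{f(a_n+td_n)}{f(a_n)}\le e^t\qquad\text{for every }t\in[-1,1].
\]
\end{lemma}

\begin{proof}
Put $\varphi=f-f(0)$. By convexity, $\varphi$ is continuous and $\varphi(s)/s$ is nondecreasing for $s>0$. Given $n\ge2$, let $T=n(n+1)$, let $a=a_n$ maximize
\[
F(s)=\varphi(s)\,(T-s)^n\qquad\text{over }[0,T],
\]
and set $d=d_n=(T-a)/n$. Since $F(1)>0$, we have $0<a<T$ and $\varphi(a)>0$.

In fact $a\ge n$. Indeed, $F(s)$ is the product of $\varphi(s)/s$ and $s(T-s)^n$, and the second factor is strictly increasing on $[0,\frac{T}{n+1}]=[0,n]$. So $a<n$ would give $F(n)>F(a)$.

It follows that $d\le n\le a$, so $a+td\in[0,T]$ for $|t|\le1$. As $T-a=nd$, the inequality $F(a+td)\le F(a)$ reads
\[
\varphi(a+td)\le\Bigl(1-\frac tn\Bigr)^{-n}\varphi(a).
\]
Add $f(0)$, divide by $f(a)$, and use $f(a)\ge\varphi(a)\ge n\varphi(1)>0$ to obtain
\[
\frac{f(a+td)}{f(a)}\le\Bigl(1-\frac tn\Bigr)^{-n}+\frac{f(0)}{n\varphi(1)}.
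\]
The right-hand side tends to $e^t$.
\end{proof}

We now restate the main theorem and finish its proof.

\begin{mainrestated}
If $h:\R^m\to\R$ is nonconstant, nonnegative, and convex, then $\PoA(h)\ge\frac{2}{e\ln2}$. Games with two persons and scalar opinions suffice.
\end{mainrestated}

\begin{proof}
Pick $w$ with $h(w)\ne h(0)$. Since $h(w)+h(-w)\ge2h(0)$, one of $v=\pm w$ satisfies $h(v)>h(0)$. Apply Lemma~\ref{lem:peak} to $f(t)=h(tv)$. Then
\begin{align*}
\frac1{\PoA(h)}
&\le\limsup_{n\to\infty}\frac{p\,f(a_n+\frac q2d_n)+q\,f(a_n-pd_n)}{f(a_n)}
&&\why{Lemma \ref{lem:game} with $a=a_n$, $u=d_n/2$}\\
&\le p\,e^{q/2}+q\,e^{-p}
&&\why{Lemma \ref{lem:peak} at $t=q/2$ and $t=-p$}\\
&=\frac{e\ln2}{2}.
&&\why{Equation \ref{eq:constant}}
\end{align*}
Only the two-person games of Lemma~\ref{lem:game} were used.
\end{proof}

\section{The General Upper Bound}\label{sec:upper}

Consider a symmetric game with differentiable cost functions. List its penalty terms as $h_k(L_k(z))$, with $L_k$ affine. There is one term for each person, with multiplicity $\mu_k=1$, and one for each unordered pair, with multiplicity $\mu_k=2$. Then $SC(z)=\sum_k\mu_kh_k(L_k(z))$.

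The sum $\Phi(z)=\sum_kh_k(L_k(z))$ is a potential in the sense of \cite{ms}, because $\Phi-c_i$ does not depend on $z_i$. Hence $\nabla\Phi(x)=0$ at every Nash equilibrium $x$. Let $y$ be any profile, and write $a_k=L_k(x)$ and $b_k=L_k(y)$. Differentiating $\Phi$ at $x$ in the direction $y-x$ gives
\begin{equation}\label{eq:stationary}
\sum_k\nabla h_k(a_k)^T(b_k-a_k)=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Each $h_k$ is $(\lambda,\kappa,\mu_k)$-suitable. Applying this to each term of \eqref{eq:stationary} gives $0\le\lambda SC(y)-\kappa SC(x)$.
\end{proof}

\section{The Exact Price of Anarchy for Specific Functions}\label{sec:specific}

\subsection{The Exponential Function}

As shown in \cite{source}, the constant in Theorem~\ref{thm:main} cannot be raised. We verify this using their values of $\lambda$ and $\kappa$.

\begin{corollary}
$\PoA(e^x)=\frac2{e\ln2}$.
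\end{corollary}

\begin{proof}
For $\mu\in\{1,2\}$ we have $\ln(2\mu)=\mu\ln2$. The inequality $s\le e^{s-1}$ at $s=b-a+\ln(2\mu)$ therefore gives $b-a\le\mu(\frac2e e^{b-a}-\ln2)$. Multiplying by $e^a$ shows that $e^x$, and hence each nonnegative multiple of it, is $(\frac2e,\ln2,\mu)$-suitable. Now apply Theorems~\ref{thm:upper} and~\ref{thm:main}.
\end{proof}

\subsection{Powers of Norms}

For the upper bound we apply H\"older's inequality to the equilibrium condition, a step familiar from routing games \cite{aae}. The game of Lemma~\ref{lem:game} supplies the case of equality.

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Let $\tau=2^{-1/(\alpha-1)}$, so that $2\tau^\alpha=\tau$. For $\theta\in[0,1]$ define
\[
D(\theta)=1-\theta+\tau\theta,\qquad G(\theta)=(1+\theta)D(\theta)^{\alpha-1}.
\]
We show that $h=\norm{\cdot}^\alpha$ has $\PoA(h)=\max G$, and then compute this maximum.

\emph{Upper bound.} Use the notation of Section~\ref{sec:upper}, with $h_k=w_kh$. If $\Phi(x)=0$ then $SC(x)=0$, so we may scale the weights to make $\Phi(x)=1$. Let $\theta$ be the contribution of the pairs to $\Phi(x)$, so that $SC(x)=1+\theta$. The chain rule and convexity of the norm give
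\[
\nabla h(a)^T(b-a)\le\alpha\norm a^{\alpha-1}(\norm b-\norm a),
\]
where both sides vanish if $a=0$. Therefore
\begin{align*}
1=\sum_kw_k\norm{a_k}^\alpha
&\le\sum_kw_k\norm{a_k}^{\alpha-1}\norm{b_k}
&&\why{Equation \ref{eq:stationary}}\\
&\le\Bigl(\sum_k\mu_k^{-\frac1{\alpha-1}}w_k\norm{a_k}^\alpha\Bigr)^{\frac{\alpha-1}\alpha}
\Bigl(\sum_k\mu_kw_k\norm{b_k}^\alpha\Bigr)^{\frac1\alpha}
&&\why{H\"older}\\
&=\bigl(D(\theta)^{\alpha-1}SC(y)\bigr)^{1/\alpha}.
&&\why{Definitions of $\theta,\tau$}
\end{align*}
Hence $SC(x)\le G(\theta)\,SC(y)$.

\emph{Lower bound.} Given $\theta\in(0,1)$, apply Lemma~\ref{lem:game} with $\norm v=1$ and
\[
p=\frac{1-\theta}{1+\theta},\qquad q=\frac{2\theta}{1+\theta},\qquad
a=D(\theta),\qquad u=\frac{(1-\tau)(1+\theta)}2 .
\]
Then $a+qu=1$ and $a-2pu=\tau$. The denominator in the lemma is $p+q\tau^\alpha=D(\theta)/(1+\theta)$, so $\PoA(h)\ge G(\theta)$.

\emph{The maximum.} Since $G(0)=G(1)=1$ and $\ln G$ is strictly concave, the maximum is at an interior critical point. There $D(\theta)=(\alpha-1)(1-\tau)(1+\theta)$. Combining this with the identity $D(\theta)+(1-\tau)(1+\theta)=2-\tau$ gives
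\[
1+\theta=\frac{2-\tau}{\alpha(1-\tau)},\qquad
D(\theta)=\frac{(\alpha-1)(2-\tau)}\alpha,\qquad
\max G=\frac{(\alpha-1)^{\alpha-1}}{\alpha^\alpha}\cdot\frac{(2-\tau)^\alpha}{1-\tau}.
\]
This equals $\zeta(\alpha)$, because $2^{\alpha/(\alpha-1)}=2/\tau$ and $\tau^{1-\alpha}=2$.
\end{proof}

\appendix

\section{The Lower Bound Without Rescaling}\label{app:unscaled}

Nothing above depends on this appendix. For an even function $h:\R\to\R$, call a game \emph{unscaled} if
\[
c_i(z)=r_ih(z_i-s_i)+\sum_{j\ne i}w_{ij}h(z_i-z_j),\qquad r_i\ge0,\quad w_{ij}=w_{ji}\ge0 .
\]
For these games the best universal constant is $\frac3{2\sqrt2}\approx1.0607$, which is strictly less than $\frac2{e\ln2}$. Theorem~\ref{thm:main} therefore needs the rescaling that Definition~\ref{def:poa} permits.

\begin{theorem}
If $h:\R\to\R$ is even, nonconstant, nonnegative, and convex, then the supremum of the PoA over unscaled games is at least $\frac3{2\sqrt2}$. Equality holds for $h=\cosh$.
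\end{theorem}

\begin{proof}
\emph{Lower bound.} Take the three-person path of \cite{bko}, with $r_1=r_3=w_{12}=w_{23}=1$, $r_2=w_{13}=0$, and $s_3=-s_1=2a$. A person who moves alone by $u$ from the profile $(-a,0,a)$ pays $h(a+u)+h(a-u)\ge2h(a)$. So this profile is an equilibrium, with social cost $6h(a)$. The profile $(u-a,0,a-u)$ has social cost $2h(a+u)+4h(a-u)$. Choose $v$ with $h(v)>h(0)$, apply Lemma~\ref{lem:peak} to $f(t)=h(tv)$, and set $a=a_nv$ and $u=\frac{\ln2}2d_nv$. Letting $n\to\infty$ gives the bound $6/(2\sqrt2+4/\sqrt2)=\frac3{2\sqrt2}$.

\emph{Upper bound for $\cosh$.} Let $x$ be an equilibrium, and add a vertex $0$ to the network. Put flow $\frac12w_{ij}e^{x_i-x_j}$ on the arc $i\to j$, flow $\frac12r_ie^{x_i-s_i}$ on $i\to0$, and flow $\frac12r_ie^{s_i-x_i}$ on $0\to i$. The condition $\partial_ic_i(x)=0$ says that flow is conserved at each person $i$, and hence it is also conserved at $0$. The flow is therefore a nonnegative combination of unit flows around simple directed cycles.

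The social cost $SC(x)$ is the sum of the flows on all arcs, where arcs that avoid $0$ count twice. To obtain $SC(x+\delta)$, multiply the term of each arc $i\to j$ by $e^{\delta_i-\delta_j}$, with $\delta_0=0$. Consider a unit cycle with $\ell$ arcs, of which a fraction $\theta$ avoid $0$. It contributes $\ell(1+\theta)$ to $SC(x)$. Its multipliers have product $1$, so by the AM--GM inequality it contributes at least $\ell\,2^\theta$ to $SC(x+\delta)$.

It remains to bound $(1+\theta)2^{-\theta}$. This function increases up to $\theta=\frac1{\ln2}-1\in(\frac13,\frac12)$ and decreases afterwards. A simple cycle has $\theta=1$ or $\theta=1-2/\ell$, so $\theta\notin(\frac13,\frac12)$. The PoA is thus at most $\max\{\frac43\cdot2^{-1/3},\ \frac32\cdot2^{-1/2}\}=\frac3{2\sqrt2}$.
\end{proof}

\end{document}
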